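\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\wh}{\widehat}
\newcommand{\ga}{\gamma}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$}

\title{An elementary proof of the escape of degrees\\
in continued fractions of quadratic Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
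\maketitle

\begin{abstract}
Let $f\in\FF_q((Y^{-1}))$ be quadratic over $\FF_q(Y)$ and let $P$ be an
irreducible polynomial. Using homogeneous dynamics, Paulin and Shapira proved
that a single coefficient carries a positive proportion of the total degree of
the continued fraction period of $P^nf$ as $n\to+\infty$. We give a short proof
of their theorem from the Euclidean algorithm and the Frobenius map. We also
recover their result on limit measures, with an explicit rational translation in
place of the effective equidistribution of Hecke points. Finally, we show that
in their statement on full escape, the period must be understood up to constant
factors.
\end{abstract}

\section{Introduction}

For a real quadratic irrational $\alpha$ and a prime $p$, Aka and Shapira
\cite{AS} showed that the statistics of the continued fraction period of
$p^n\alpha$ approach those of the Gauss measure. Paulin and Shapira \cite{PS},
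building on their work with Kemarsky \cite{KPS}, found that the analogue over a
finite field fails: one coefficient of the period becomes abnormally large. The
aim of this note is to prove both theorems in the introduction of \cite{PS} by
direct computations with $2\times2$ matrices of polynomials.

Let $q$ be a power of a prime $p$, and put $R=\FF_q[Y]$, $K=\FF_q(Y)$ and
$\wh K=\FF_q((Y^{-1}))$. The degree extends from $R$ to $\wh K$, with
$\deg0=-\infty$, and $\M$ denotes the compact set of series of negative degree.
We write $[g]\in R$ for the polynomial part of $g\in\wh K$, and
$\{g\}=g-[g]$. The Artin map is $\Psi(x)=\{1/x\}$ on $\M-\{0\}$. An irrational
$g$ has an expansion $[a_0;a_1,a_2,\dots]$, where $a_0=[g]$ and the
coefficients $a_{i+1}=[1/\Psi^i\{g\}]$ are nonconstant. Matrices act by
homographies, denoted by a dot.

Let $QI$ be the set of elements of $\wh K$ of degree two over $K$. Each
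$g\in QI$ has a conjugate $g^\sigma\neq g$ in $\wh K$.\footnote{This holds also
for $p=2$, since $\FF_q(Y^{1/2})$, the only inseparable quadratic extension of
$K$, does not embed in $\wh K$ over $K$.} By Lagrange's theorem for Laurent
series (see \cite{Art,Sch}), the $\Psi$-orbit of $\{g\}$ is eventually
periodic. Let $\ell_g$ be its least period. Since $\Psi(ux)=u^{-1}\Psi(x)$ for
$u\in\FF_q^\times$, we may also consider this orbit modulo $\FF_q^\times$. Its
least period $\ell_g^*$ is then called the {\it quasi-period}. It divides
$\ell_g$, and $\ell_g\le(q-1)\ell_g^*$ since each class has $q-1$ elements.

In the periodic part of the expansion, let $D(g)$ be the largest degree of a
coefficient, and let $S(g)$ and $S^*(g)$ be the sums of the degrees over a
period and over a quasi-period. As $\deg a_{i+1}=-\deg\Psi^i\{g\}$ depends only
on the class of $\Psi^i\{g\}$, we have
\begin{equation}\label{eq:compare}
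D(g)\le S^*(g)\le S(g)=\frac{\ell_g}{\ell^*_g}\,S^*(g)\le(q-1)\,S^*(g)\;.
\end{equation}
Following \cite{PS}, a sequence $(g_n)$ in $QI$ is {\it $c$-degree-escaping} if
$$
\liminf_{n\to+\infty}\frac{D(g_n)-N}{S(g_n)}\ge c
\qquad\text{for every }N\in\NN\;.
$$

Given a nonconstant $P\in R$, let $R_P=\varprojlim R/P^nR$. For $\xi\in R_P$,
let $\xi_n\in R$ be the remainder of $\xi$ modulo $P^n$, and for $f\in QI$ put
$$
M_n^\xi=\begin{pmatrix}0&P^n\\1&\xi_n\end{pmatrix},\qquad
f_n^\xi=M_n^\xi\cdot f=\frac{P^n}{f+\xi_n}\;.
$$
The rows of $M^\xi_n$ span the lattice
$\{(x,y)\in R^2:y\equiv\xi x\bmod P^n\}$. For irreducible $P$, these lattices
are the successive vertices of a ray in the Hecke tree, and distinct $\xi$ give
distinct rays. We therefore call $(M_n^\xi)_{n\in\NN}$ a {\it Hecke ray}.

\begin{theo}[Paulin--Shapira]\label{theo:main}
Let $f\in QI$.
\begin{enumerate}
\item[(1)] For each nonconstant $P\in R$, the sequence $(P^nf)_{n\in\NN}$ is
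$c$-degree-escaping for some $c=c_{f,P}>0$.
\item[(2)] Suppose that $p$ is odd and that $f$ is fixed by some
$\ga\in\GL_2(R)$ for which $P=(\tr\ga)^2-4\det\ga$ is nonconstant. Then
$$
\limsup_{n\to+\infty}\frac{D(P^nf)-N}{S^*(P^nf)}=1
\qquad\text{for every }N\in\NN\;.
$$
\item[(3)] With $P$ and $c$ as in (1), uncountably many sequences $(\ga'_j)$ in
$\PGL_2(R[1/P])$ make $(\ga'_j\cdot f)$ $c$-degree-escaping. They may be
extracted from pairwise distinct Hecke rays.
\end{enumerate}
\end{theo}

This is \cite[Theo.~1]{PS}, where $p$ is odd and $P$ is irreducible throughout.
The denominator in Assertion (2) needs a comment. The statement in \cite{PS}
does not distinguish periods from quasi-periods. Its proof takes the
denominator to be half the length of a closed geodesic, and this number is
$S^*$. The other reading is false in general: we show in Remark
\ref{rem:period} that with $S$ in place of $S^*$, the upper limit is at most
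$1/2$ whenever $q\equiv1\bmod4$ and $P$ is irreducible. Assertions (1) and (3)
are proved with $S$, hence hold under both readings.

That the degrees in the expansions of the $P^nf$ are unbounded goes back to de
Mathan and Teuli\'e \cite[Theo.~4.5]{MT}. More recently, Nesharim, Shapira and
Soffer Aranov \cite{NSS} showed that the escape need not be full along the
whole sequence. The only earlier proof of Theorem \ref{theo:main} that we know
is the one in \cite{PS}. It constructs a cross-section for the diagonal flow on
$\PGL_2(R)\backslash\PGL_2(\wh K)$, and then applies the escape of mass
theorems that \cite{KPS} proves on Bruhat--Tits trees.

\medskip
Our proof rests on the following inequalities, established in Section
\ref{sec:euclid}. If $\deg(g-g^\sigma)>0$ and if $\ga\in\GL_2(R)$ fixes $g$ and
has nonconstant trace, then
$$
\deg(g-g^\sigma)\le D(g)\le S^*(g)\le\deg\tr\ga\;.
$$
For $g=P^nf$, the left-hand side is $n\deg P+O(1)$, and the Frobenius map
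provides a $\ga$ for which the right-hand side is $O(n)$. The idea of comparing
two linear growths, one of them due to the Frobenius map, comes from
\cite{KPS}, as does the use of a uniform constant to reach uncountably many
rays. The inequalities themselves are a form of the classical link between
reduced quadratic irrationals, units and quasi-periods, due to Galois and
Lagrange over the reals and to Artin \cite{Art} in function fields (see also
\cite{Sch,PP}). The point of this note is that they make the dynamics
unnecessary.

\medskip
The same tools give the distribution theorem of \cite{PS}. For $g\in QI$, let
$\nu_g$ be the uniform probability measure on the cycle which the $\Psi$-orbit
of $\{g\}$ eventually enters.

\begin{theo}\label{theo:distrib}
Let $f\in QI$ and let $P\in R$ be nonconstant. All $\xi$ in a dense $G_\delta$
subset of $R_P$ have the following property. For each $f'\in QI$, some
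weak-star accumulation point $\theta$ of $(\nu_{f_n^\xi})_{n\in\NN}$ satisfies
$\theta\ge c\,\nu_{f'}$ for some $c>0$.
\end{theo}

A dense $G_\delta$ subset of $R_P$ is uncountable, and
$f_n^\xi=P^n(\ga''_n\cdot f)$ with $\ga''_n=\smat011{\xi_n}\in\GL_2(R)$. Hence
this contains \cite[Theo.~2]{PS}, together with the congruences
$\ga''_{n+1}\equiv\ga''_n\bmod P^n$. The original proof depends, through
\cite{KPS}, on an effective equidistribution theorem for sectors of Hecke
spheres, derived from the decay of matrix coefficients. We use instead the
remark that adding a fraction $B/P^m$ to $g$ moves $g$ close to any prescribed
point, without changing $g-g^\sigma$.

\section{The Euclidean algorithm for a matrix fixing a quadratic irrational}
\label{sec:euclid}

We begin with the usual matrix notation for continued fractions. Let
$b_0,\dots,b_k\in R$, with $b_1,\dots,b_k$ nonconstant. The matrix
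$$
E=E(b_0,\dots,b_k)=\smat{b_0}110\cdots\smat{b_k}110\in\GL_2(R)
$$
acts by $z\mapsto[b_0;b_1,\dots,b_k,z]$. By induction on $k$, its bottom row
$(Q_E,Q'_E)$ satisfies
\begin{equation}\label{eq:row}
\deg Q'_E<\deg Q_E=\deg b_1+\dots+\deg b_k\;.
\end{equation}
If $b_0$ is also nonconstant, the top left entry has larger degree than the
three others, so that $\tr E$ is nonconstant.

Let us call $\ga\in\GL_2(R)$ {\it hyperbolic} if $t(\ga)=\deg\tr\ga$ is
positive. Every $f\in QI$ is fixed by a hyperbolic matrix. Indeed, if $E$ and
$E'$ are the matrices of a preperiod and of a period of its expansion, then
$EE'E^{-1}$ is one.

Suppose that a hyperbolic $\ga$, with bottom row $(Q,Q')$, fixes $g\in QI$.
Then it fixes $g^\sigma$, and its eigenvalues are $Qg+Q'$ and $Qg^\sigma+Q'$.
Their product has degree $0$ and their sum has degree $t(\ga)$, so their
degrees are $t(\ga)$ and $-t(\ga)$ in some order. In particular,
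$t(\ga^j)=|j|\,t(\ga)$ for every integer $j\ne0$.

The next lemma is the polynomial version of \cite[Theo.~172]{HW}.

\begin{lemm}\label{lem:euclid}
If the bottom row $(Q,Q')$ of $\ga\in\GL_2(R)$ satisfies $\deg Q'<\deg Q$, then
$\ga=E(b_0,\dots,b_k)\smat{u_1}00{u_2}$, where $u_1,u_2\in\FF_q^\times$, the
polynomials $b_1,\dots,b_k$ are nonconstant, and their degrees add up to
$\deg Q$.
\end{lemm}

\dem Write $\ga\cdot\infty=[b_0;b_1,\dots,b_k]$ by the Euclidean algorithm, and
let $E=E(b_0,\dots,b_k)$. The matrix $E^{-1}\ga\in\GL_2(R)$ fixes $\infty$, so
it equals $\smat{u_1}b0{u_2}$ with $u_1,u_2\in\FF_q^\times$ and $b\in R$. Thus
$Q=u_1Q_E$ and $Q'=bQ_E+u_2Q'_E$. Both $Q'$ and $Q'_E$ have smaller degree than
$Q_E$, hence $b=0$. The last claim is Equation \eqref{eq:row}. \cqfd

\begin{prop}\label{prop:key}
Let $g\in QI$ satisfy $\deg(g-g^\sigma)>0$, and let $\ga$ be a hyperbolic
matrix fixing $g$. Then $\{g\}$ is a periodic point of $\Psi$, and
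$$
\deg(g-g^\sigma)\le D(g)\le S^*(g)\le t(\ga)\;.
$$
\end{prop}

\dem Subtracting the polynomial $[g^\sigma]$ from $g$, and conjugating $\ga$ by
this translation, changes none of $\{g\}$, $g-g^\sigma$ and $t(\ga)$. We may
thus assume that
$$
\deg g^\sigma<0<\deg g=\deg(g-g^\sigma)\;.
$$
Replacing $\ga$ by $\ga^{-1}$ if necessary, we may also assume that its bottom
row satisfies $\deg(Qg+Q')=t(\ga)$ and $\deg(Qg^\sigma+Q')=-t(\ga)$. Then
$Q\ne0$, and $Q'=(Qg^\sigma+Q')-Qg^\sigma$ has smaller degree than $Q$. Hence
$t(\ga)=\deg Q+\deg g$, and Lemma \ref{lem:euclid} gives, with $u=u_1/u_2$,
$$
g=\ga\cdot g=[b_0;b_1,\dots,b_k,ug]\;.
$$
Since $\deg(ug)>0$, the expansion of $g$ begins with $b_0;b_1,\dots,b_k,ub_0$,
where $\deg b_0=\deg g$, and
\begin{equation}\label{eq:return}
\Psi^{k+1}\{g\}=u\{g\}\;.
\end{equation}
So $\Psi^{k+1}$ permutes the finite set $\FF_q^\times\{g\}$. Therefore $\{g\}$
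is periodic and $\ell_g^*$ divides $k+1$. The coefficients $b_1,\dots,b_k,ub_0$
then make up a whole number of quasi-periods. The last one has degree
$\deg(g-g^\sigma)$, and their degrees add up to $\deg Q+\deg g=t(\ga)$. \cqfd

\begin{coro}\label{coro:linear}
Let $f\in QI$ be fixed by a hyperbolic matrix $\ga$. Let $M\in\Mat_2(R)$ have
nonzero determinant, and suppose that $g=M\cdot f$ satisfies
$\deg(g-g^\sigma)>0$.
\begin{enumerate}
\item[(1)] If $j\ge1$ and $\ga^j$ is scalar modulo $\det M$, then
$S^*(g)\le j\,t(\ga)$.
\item[(2)] Let $P\in R$ be nonconstant, let $m$ be the order of $\ga$ in the
finite group $\GL_2(R/PR)$, and let $C=p(q-1)m\,t(\ga)$. If
$\det M\in\FF_q^\times P^n$ with $n\ge1$, then $S(g)\le Cn$.
\end{enumerate}
\end{coro}

\dem (1) Since $(\det M)M^{-1}$ has entries in $R$, the matrix $M\ga^jM^{-1}$
belongs to $\GL_2(R)$. It fixes $g$, and its trace has degree $j\,t(\ga)$. Now
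apply Proposition \ref{prop:key}.

(2) Write $\ga^m=I+PX$ with $X\in\Mat_2(R)$, and let $r$ be the power of $p$
with $n\le r<pn$. Then $\ga^{mr}=I+P^rX^r\equiv I\bmod P^n$. The result follows
from Assertion (1) and Equation \eqref{eq:compare}. \cqfd

\section{Degrees and distribution of the coefficients along Hecke rays}

\noindent{\bf Proof of Theorem \ref{theo:main}. }
We prove Assertions (1) and (3) together. Let $C$ be as in Corollary
\ref{coro:linear} (2). Consider matrices $M_j\in\Mat_2(R)$ with determinants
$\pm P^{n_j}$, where $n_j\to+\infty$, whose bottom rows $(Q_j,Q'_j)$ have
degree at most $o(n_j)$. For $g_j=M_j\cdot f$, we have
$$
g_j-g_j^\sigma=\frac{\pm P^{n_j}\,(f-f^\sigma)}{(Q_jf+Q'_j)(Q_jf^\sigma+Q'_j)}\;,
$$
and the degree of this series is at least $n_j\deg P-o(n_j)$. For large $j$,
Proposition \ref{prop:key} and Corollary \ref{coro:linear} (2) give
$$
D(g_j)\ge n_j\deg P-o(n_j)\qquad\text{and}\qquad S(g_j)\le Cn_j\;.
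$$
Hence $(g_j)$ is $c$-degree-escaping with $c=(\deg P)/C$.

Assertion (1) is the case $M_j=\smat{P^j}001$. For Assertion (3), take any of
the uncountably many elements $\xi=\sum_{i\ge1}e_iP^{i!}$ of $R_P$ with
$e_i\in\{0,1\}$, and let $M_j=M^\xi_{j!}$. This choice is admissible because
$\deg\xi_{j!}\le(j-1)!\,\deg P=o(j!)$.

\medskip
Let us prove Assertion (2). Put $\tau=\tr\ga$. As $P$ is nonconstant, $\ga$ is
hyperbolic and $\deg P=2\,t(\ga)$. The Cayley--Hamilton theorem reads
$(2\ga-\tau I)^2=PI$. If $r=2n+1$ is a power of $p$, then
\begin{equation}\label{eq:frob}
2\ga^r-\tau^rI=(2\ga-\tau I)^r=P^n(2\ga-\tau I)\;,
\end{equation}
so that $\ga^r$ is scalar modulo $P^n$. For all large $n$ of this form,
Proposition \ref{prop:key} and Corollary \ref{coro:linear} (1) give
$$
n\deg P+\deg(f-f^\sigma)\le D(P^nf)\le S^*(P^nf)\le n\deg P+\tfrac12\deg P\;.
$$
The ratio in Assertion (2) thus tends to $1$ along these $n$, and by Equation
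\eqref{eq:compare} it never exceeds $1$. \cqfd

\begin{rema}\label{rem:period}{\rm
In Assertion (2), suppose that $P$ is irreducible and that $q\equiv1\bmod4$. We
claim that $D(P^nf)\le\frac12S(P^nf)$ for all large $n$. An example is $q=5$
and $\ga=\smat Y210$, with $f^2=Yf+2$ and $P=Y^2+3$.

Indeed, $\det\ga$ is not a square in $\FF_q$, for otherwise
$P=\tau^2-4\det\ga$ would factor. Let $g=P^nf$ and $M=\smat{P^n}001$, and let
$r\ge2n+1$ be a power of $p$. By Equation \eqref{eq:frob}, the matrix
$M\ga^rM^{-1}$ lies in $\GL_2(R)$. It fixes $g$, and its determinant is not a
square. The proof of Proposition \ref{prop:key}, applied to this matrix, shows
that $(-1)^{k+1}u_1u_2$ is not a square. Since $-1$ is a square, we get
$u=u_1/u_2\ne1$. By Equation \eqref{eq:return}, $\ell_g$ does not divide $k+1$,
whereas $\ell^*_g$ does. Hence $\ell_g\ge2\ell^*_g$, and the claim follows from
Equation \eqref{eq:compare}.

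The example given in \cite{PS}, where $q=3$, $P=Y^2+4$ and $f=(Y-\sqrt P)/2$,
is correct under both readings. If $r=2n+1$ is a power of $3$, then $P^nf-f^r$
is a polynomial and $f^r=[0;-Y^r,-Y^r,\dots]$, so that $D(P^nf)=S(P^nf)=r$.
}\end{rema}

We now turn to Theorem \ref{theo:distrib}. A {\it word} is a finite sequence
$w=(b_1,\dots,b_s)$ of nonconstant polynomials. We write $|w|=s$ and
$\deg w=\sum\deg b_i$, and $w^j$ for the concatenation of $j$ copies of $w$.
For $\lambda\in\FF_q^\times$, let
$w_\lambda=(\lambda^{-1}b_1,\lambda b_2,\lambda^{-1}b_3,\dots)$. If
$g=[0;w,\dots]$, then $\lambda g=[0;w_\lambda,\dots]$. We need two standard
facts about an irrational $g\in\wh K$.

\smallskip
(a) {\it If $\delta\in\GL_2(R)$, then for some $\lambda\in\FF_q^\times$ the
expansions of $\delta\cdot g$ and $\lambda g$ have a common tail.} This is
Serret's theorem for Laurent series, see \cite[Theo.~1]{BN} or \cite{Sch}.

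\smallskip
(b) {\it If $x=[0;w]$ and $\deg(g-x)<-2\deg w$, then $g=[0;w,\dots]$.} Indeed,
$\deg g=\deg x=-\deg b_1$, so $1/g-1/x$ has degree $\deg(g-x)+2\deg b_1<0$.
Hence $[1/g]=b_1$ and $\Psi(g)-\Psi(x)=1/g-1/x$, and we conclude by induction
on $|w|$.

\smallskip
Fix $f$ and $P$, and let $C$ be as in Corollary \ref{coro:linear} (2).

\begin{lemm}\label{lem:dense}
Let $w$ be a nonempty word of even length, let $C'=4qC\deg w$, and let
$A\in R$. For every large enough $j$, there exist $n\ge j$ and $\xi\in R$ with
$\xi\equiv A\bmod P^j$ such that
\begin{equation}\label{eq:good}
\ell_{f_n^\xi}\le C'j\quad\text{and}\quad
w^j\text{ occurs infinitely often in the expansion of }f_n^\xi\;.
\end{equation}
\end{lemm}

\dem Choose $k\ge0$, independently of $j$, so that $h=P^k/(f+A)$ satisfies
$\deg(h-h^\sigma)>0$. Let $W$ be the concatenation of the $q-1$ words
$(w_u)^j$ for $u\in\FF_q^\times$. As $|w|$ is even, $W_\lambda$ contains $w^j$
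for every $\lambda\in\FF_q^\times$. Put
$$
x=[0;W],\quad m=2\deg W+1,\quad
B=1+P\,\big[P^{m-1}(x-h-P^{-m})\big],\quad g=h+\frac B{P^m}\;.
$$
Then $g-g^\sigma=h-h^\sigma$ and $\deg(g-x)<(1-m)\deg P\le-2\deg W$. By (b), we
have $g=[0;W,\dots]$.

Since $B\equiv1\bmod P$, there exist $U,V\in R$ with $UB+VP^m=1$ and
$\deg U<m\deg P$. Let $\delta=\smat{P^m}{-B}UV\in\GL_2(R)$, $n=2m+k$ and
$\xi=A+UP^{m+k}$. As $m\ge j$, we have $n\ge j$ and $\xi\equiv A\bmod P^j$. For
large $j$, we also have $\xi_n=\xi$ and $n\le4qj\deg w$, and
$$
\delta\cdot g=\frac{P^mh}{Uh+P^{-m}}=\frac{P^{2m+k}}{f+A+UP^{m+k}}=f_n^\xi\;.
$$
By (a), the expansion of $f_n^\xi$ has a common tail with that of some
$\lambda g=[0;W_\lambda,\dots]$. Now $\lambda g$ is the image of $f$ under
$\smat\lambda001\delta^{-1}M_n^\xi$, whose determinant is $-\lambda P^n$, and
$\deg(\lambda g-\lambda g^\sigma)>0$. By Proposition \ref{prop:key} and
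Corollary \ref{coro:linear} (2), $\lambda g$ is a periodic point of $\Psi$, of
period at most $S(\lambda g)\le Cn\le C'j$. Its expansion contains $w^j$ once,
hence infinitely often. \cqfd

\bigskip
\noindent{\bf Proof of Theorem \ref{theo:distrib}. }
For a nonempty word $w$ of even length and $J\in\NN$, consider the set of
$\xi\in R_P$ which satisfy \eqref{eq:good} for some $n\ge j\ge J$. It is open,
since $f_n^\xi$ depends only on $\xi$ modulo $P^n$, and it is dense by Lemma
\ref{lem:dense}. By Baire's theorem, the intersection of these countably many
sets is a dense $G_\delta$ subset of $R_P$.

Let $\xi$ belong to this intersection, let $f'\in QI$, and let $w$ consist of
two periods of the expansion of $f'$. There are pairs $(j,n)$ satisfying
\eqref{eq:good} with $n\ge j\to+\infty$. Since $\M$ is compact, we may assume
that along these pairs $\nu_{f_n^\xi}$ converges to a measure $\theta$.

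Let $y$ be an atom of $\nu_{f'}$ and let $Z\subset\M$ be a ball containing $y$.
Choose $s$ so that $Z$ contains every irrational element of $\M$ with the same
first $s$ coefficients as $y$. An occurrence of $w^j$ in the periodic part of
the expansion of $f_n^\xi$ gives $j|w|$ consecutive times, and at least $j-s$
of them are visits of the orbit to $Z$. With $\ell=\ell_{f_n^\xi}$, these times
are covered by at most $j|w|/\ell+1$ periods, each containing
$\ell\,\nu_{f_n^\xi}(Z)$ visits. Therefore
$$
j-s\le(j|w|+\ell)\,\nu_{f_n^\xi}(Z)\le j\,(|w|+C')\,\nu_{f_n^\xi}(Z)\;.
$$
As $Z$ is open and closed, we get $\theta(Z)\ge c$ with $c=1/(|w|+C')$.
Shrinking $Z$ shows that $\theta$ gives mass at least $c$ to every atom of the
finitely supported probability measure $\nu_{f'}$. Hence
$\theta\ge c\,\nu_{f'}$. \cqfd

\end{document}
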